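\documentclass[reqno, 11pt, letterpaper, oneside]{article}

\usepackage{amsfonts,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\tr}{\tilde r}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}

{\LARGE Off-diagonal online Ramsey numbers}

\vspace{6mm}

\small
\begin{minipage}{0.8\linewidth}
\textsc{Abstract.}
In the online Ramsey game, Builder draws edges one at a time and Painter immediately colours each of them red or blue. Let $\tr(s,n)$ be the number of edges Builder needs to force a red $K_s$ or a blue $K_n$. We show that $\tr(s,n)=n^{s-o(1)}$ for every fixed $s\ge4$, so the upper bound of Conlon, Fox, Grinshpun and He is tight up to logarithmic factors. For triangles we improve their lower bound from $\Omega(n^3/\log^2 n)$ to $\omega(n^3/\log n)$. Hence $\tr(3,n)$ grows strictly faster than $n$ times the classical Ramsey number $r(3,n)$.
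\end{minipage}
\end{center}

\normalsize

\section{Introduction}
The \emph{Ramsey number} $r(s,n)$ is the least $R$ such that every red/blue colouring of the edges of $K_R$ contains a red $K_s$ or a blue $K_n$. Its growth for fixed $s$ is a classical problem. Erd\H{o}s~\cite{Erdos} proved $r(3,n)=\Omega(n^2/\log^2n)$ in 1961, and the order of magnitude $n^2/\log n$ was established by Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and Kim~\cite{Kim}. Bohman~\cite{Bohman} later obtained Kim's lower bound from the triangle-free process. For larger cliques the exponent of $n$ was found only recently, by Mattheus and Verstraete~\cite{MV} for $s=4$ and by Brada\v{c}~\cite{Bradac} in general.

This paper concerns the online version of the problem, due to Beck~\cite{Beck} and to Kurek and Ruci\'nski~\cite{KR}. Two players start with infinitely many isolated vertices. In each turn \emph{Builder} draws a new edge and \emph{Painter} colours it red or blue. The \emph{online Ramsey number} $\tr(s,n)$ is the least number of turns within which Builder can force a red $K_s$ or a blue $K_n$. Conlon, Fox, Grinshpun and He proved the following bounds.

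\begin{theorem}\label{thm:CFGH}
{\normalfont\cite{CFGH}}
We have $\tr(3,n)=\Omega(n^3/\log^2n)$. Moreover, for every fixed $s\ge3$,
\[
\tr(s,n)=O\big(n^s/(\log n)^{\lfloor s/2\rfloor-1}\big) \enspace .
\]
\end{theorem}

This leaves two questions. The first is the exponent of $n$ for $s\ge4$, where the lower bounds known to us are polynomially smaller than the upper bound. Guo and Warnke~\cite{GW} proved $\tr(s,n)=\Omega(n(n/\log n)^{(s+1)/2})$, which gives the exponent $7/2$ for $s=4$. The trivial inequality $\tr(s,n)\ge r(s,n)/2$ gives the exponent $s-1$.

The second question is the logarithmic factor for $s=3$. The lower bound in Theorem~\ref{thm:CFGH} is $n$ times the bound of Erd\H{o}s, and it is proved by an online version of his argument. By analogy with Kim's theorem one might therefore expect $\tr(3,n)$ to have order $n^3/\log n$.

\subsection{Main results}
We answer the first question by showing that the upper bound has the correct exponent.

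\begin{theorem}\label{thm:cliques}
For every $s\ge4$ there exists $c>0$ such that $\tr(s,n)\ge cn^s/(\log n)^{3s-5}$ for all large $n$. In particular, $\tr(s,n)=n^{s-o(1)}$.
\end{theorem}

For triangles we show that the analogy with Kim's theorem gives the wrong answer.

\begin{theorem}\label{thm:triangle}
For every $\beta\ge1$ we have $\tr(3,n)>\beta n^3/\log n$ for all large $n$.
\end{theorem}

Since $r(3,n)=O(n^2/\log n)$, this has the following consequence.

\begin{corollary}
We have $\tr(3,n)/(n\cdot r(3,n))\to\infty$ as $n\to\infty$. \qed
\end{corollary}

We do not determine the order of magnitude of $\tr(3,n)$, but we expect that the upper bound is the truth.

\begin{conjecture}\label{conj}
We have $\tr(3,n)=\Theta(n^3)$.
\end{conjecture}

Theorem~\ref{thm:cliques} follows from a short deterministic reduction to the classical Ramsey numbers, combined with the results of~\cite{MV,Bradac}. Most of the paper is devoted to Theorem~\ref{thm:triangle}. The union bound in its proof resembles the method by which Warnke~\cite{Warnke}, following Gerke and Makai~\cite{GM}, excluded dense subgraphs from the final graph of the $H$-free process. That method does not analyse the late part of the process. It shows that every placement of the unwanted subgraph has so many early opportunities to receive a \emph{witness}, which rules it out for good, that a union bound over all placements succeeds.

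For us the unwanted subgraph is a blue $K_n$ and a witness is a red pair. Painter runs a triangle-free process in which she may colour pairs before Builder draws them. The union bound needs pairs that are red with probability $C\log n/n$, where $C$ is large. Painter cannot afford this at vertices of high degree, because a red neighbourhood of size $n$ would lose the game. She therefore tries to recognize the future vertices of a blue clique and to colour the pairs between them early. These vertices have no red edges to the part of the clique built so far, and we show that this bias can be detected with a bounded number of tests.

Both proofs use the idea from~\cite{CFGH} of treating a vertex as inactive until its degree reaches a threshold. Our tests come from a refinement procedure modelled on the weak regularity lemma of Frieze and Kannan~\cite{FK}.

\section{Preliminaries}
Here we fix the notation for the proof of Theorem~\ref{thm:triangle} and state the results that we use. Logarithms are natural, $n$ is sufficiently large, and \emph{whp} means with probability tending to $1$ as $n\to\infty$.

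\subsection{Constants, functions and parameters}\label{sec:constants}
Given $\beta\ge1$, define the constants
\begin{gather*}
\delta:=10^{-3},\qquad \kappa:=\frac{\delta^2}{8\beta},\qquad \lambda:=\frac{100}{\kappa},\qquad h:=\lceil e^{\lambda}\rceil,\qquad m:=100h,\qquad \eta:=\frac1{100m},\\
C:=1000m,\qquad \tau:=\Big\lceil\frac{16C\beta}{\delta}\Big\rceil,\qquad \ell:=\Big\lceil\frac{2h\tau}{\eta}\Big\rceil,\qquad \theta:=\frac{1}{20\cdot2^{\ell}} \enspace .
\end{gather*}
These depend only on $\beta$, as do the constants implicit in our asymptotic notation. We also set
\begin{gather*}
N:=\Big\lfloor\frac{\beta n^3}{\log n}\Big\rfloor,\qquad M:=\Big\lfloor\frac{2\beta n^2}{\delta\log n}\Big\rfloor,\qquad T:=\tau n,\qquad D_0:=\frac{n^2}{\log^5n},\qquad D_1:=\frac{\delta n^2}{8C\log n},\\
p_0:=\frac{\kappa\log n}{n},\qquad p_1:=\frac{C\log n}{n},\qquad A:=np_0=\kappa\log n,\qquad z:=\Big\lceil\frac{n}{\sqrt{\log n}}\Big\rceil \enspace .
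\end{gather*}
A graph with at most $N$ edges has at most $M$ vertices of degree at least $\delta n$, and at most $T$ vertices of degree at least $D_1$. Furthermore,
\begin{equation}\label{eq:budget}
p_0M\le\delta n/4,\qquad p_1D_1=\delta n/8\qquad\text{and}\qquad zA=\omega(n) \enspace .
\end{equation}

\subsection{Terminology and notation}
For $f:[T]\to\mathbb R$ write $\|f\|^2:=\sum_if(i)^2$. Given $J\subseteq[T]$ and a partition $\cP$ of $[T]$, let $a_{J,\cP}$ be the function that equals $|J\cap P|/|P|$ on each part $P\in\cP$. This is the orthogonal projection of the indicator function $\one_J$ onto the space of functions that are constant on each part.

For a sequence $J_1,\dots,J_\ell\subseteq[T]$, let $\cP_i$ be the partition generated by $J_1,\dots,J_i$. Thus $\cP_0=\{[T]\}$, and $\cP_i$ has at most $2^i$ parts. The functions
\begin{equation}\label{eq:g}
g_i:=\one_{J_i}-a_{J_i,\cP_{i-1}}\qquad(1\le i\le\ell)
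\end{equation}
take values in $[-1,1]$ and satisfy $\|g_i\|^2\le|J_i|$. They are pairwise orthogonal: for $i<j$, on each part of $\cP_{j-1}$ the function $g_i$ is constant and $g_j$ sums to zero.

Let $\cG$ be the family of all functions $f$ with $\|f\|^2\le n/h$ such that, for some $J_1,\dots,J_\ell,J\subseteq[T]$, either $f$ is the average of $h$ of the functions $g_i$, or $f=a_{J,\cP_j}-a_{J,\cP_i}$ with $0\le i\le j\le\ell$. All these functions take values in $[-1,1]$, and
\begin{equation}\label{eq:G}
|\cG|\le2^{(\ell+1)T}\big(2^\ell+(\ell+1)^2\big)=e^{O(n)} \enspace .
\end{equation}

\subsection{Previous results}
Theorem~\ref{thm:cliques} uses the following estimates. The upper bound is from~\cite{AKS}. The lower bound is from~\cite{MV} for $s=4$, and from the preprint~\cite{Bradac} in general.

\begin{theorem}\label{thm:classical}
{\normalfont\cite{AKS,MV,Bradac}}
For every fixed $s\ge3$ we have
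\[
r(s,n)=O\big(n^{s-1}/(\log n)^{s-2}\big)\qquad\text{and}\qquad r(s,n)=\Omega\big(n^{s-1}/(\log n)^{2s-4}\big) \enspace .
\]
\end{theorem}

Theorem~\ref{thm:triangle} needs only a standard inequality for adaptively chosen coin tosses.

\begin{lemma}\label{lem:tail}
Let $\xi_1,\xi_2,\ldots\in\{0,1\}$ be the outcomes of a bounded number of coin tosses. Suppose that the success probability $\pi_i$ of the $i$-th toss and a real weight $w_i$ are determined by the earlier outcomes. Then for all $x$ we have
\[
\PP\Big[\sum_i\big(w_i\xi_i-\pi_i(e^{w_i}-1)\big)\ge x\Big]\le e^{-x} \enspace .
\]
\end{lemma}
\begin{proof}
Given the earlier outcomes, $e^{w_i\xi_i}$ has mean $1+\pi_i(e^{w_i}-1)\le\exp(\pi_i(e^{w_i}-1))$. So the exponential of the sum has mean at most $1$, and Markov's inequality applies.
\end{proof}

We call the sum in Lemma~\ref{lem:tail} the \emph{score}. In applications, all weights not specified are zero.

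\section{The proofs}

\subsection{Larger cliques}
Painter copies a Ramsey graph, but postpones the decision of which vertex plays which role.

\begin{lemma}\label{lem:label}
Let $\Gamma$ be a $K_s$-free graph on $R$ vertices with no independent set of size $n$ and with maximum degree at most $\Delta$, where $\Delta\ge1$. Then $\tr(s,n)\ge dR/4$, where $d:=\lfloor R/(2\Delta)\rfloor$.
\end{lemma}
\begin{proof}
We may assume $d\ge1$. Greedy colouring of $\Gamma$ gives $R\le(\Delta+1)(n-1)$, so $d\le n-1$.

At the end of the turn in which a vertex $y$ reaches degree $d$, Painter gives it a \emph{label}. This is a vertex of $\Gamma$ that has not been used before and is not adjacent to the label of any labelled neighbour of $y$. If two vertices reach degree $d$ in the same turn, she treats them one after the other. She colours a new edge red exactly when both ends already have labels and these are adjacent in $\Gamma$.

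After fewer than $dR/4$ turns, fewer than $R/2$ vertices have degree at least $d$. The neighbours of $y$ exclude at most $d\Delta\le R/2$ further labels, so during this time a label is always available.

The labels embed the red graph into $\Gamma$, so there is no red $K_s$. Next, consider a blue edge whose ends both receive labels. These labels are non-adjacent: this follows from the colouring rule if the edge was drawn after both were assigned, and from the choice of the later label otherwise. Every vertex of a blue $K_n$ has degree at least $n-1\ge d$ and is thus labelled. Its labels would form an independent set of size $n$ in $\Gamma$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
Let $\Gamma$ be a $K_s$-free graph on $R:=r(s,n)-1$ vertices with no independent set of size $n$. Its neighbourhoods are $K_{s-1}$-free, so Lemma~\ref{lem:label} applies with $\Delta:=r(s-1,n)$. Theorem~\ref{thm:classical} gives $d=\Omega(n/(\log n)^{s-1})$, and hence $dR=\Omega(n^s/(\log n)^{3s-5})$. The matching upper bound on the exponent is in Theorem~\ref{thm:CFGH}.
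\end{proof}

The bound in Lemma~\ref{lem:label} never exceeds $n\cdot r(s,n)$, so Theorem~\ref{thm:triangle} requires a different strategy.

\subsection{Painter's strategy for triangles}
Fix a deterministic strategy of Builder. It suffices to give a random strategy for Painter that survives $N$ turns with positive probability. We name the vertices by elements of $[2N]$ in order of appearance. The \emph{degree} of a vertex counts only edges drawn by Builder.

Painter \emph{settles} a pair by fixing its colour, possibly before it is drawn. Red pairs and red neighbours always refer to all settled pairs. A vertex is \emph{active} once its degree is at least $\delta n$, and a \emph{hub} once its degree is at least $D_1$. Active vertices receive \emph{indices} in $[M]$, and hubs in addition receive \emph{numbers} in $[T]$, in both cases in order of arrival.

Painter also \emph{marks} some vertices, one at a time. When she marks $y$, she settles one by one all unsettled pairs between $y$ and previously marked vertices. If the ends of such a pair currently have a common red neighbour, it becomes blue and is called \emph{closed}. Otherwise it becomes red with probability $p_1$, else blue, and is called \emph{fast}.

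She maintains a partition $\cP$ of $[T]$, initially $\{[T]\}$. After Builder draws an edge, she performs the following steps. The quantities $B_y$ are defined in~\eqref{eq:B} below.

\begin{enumerate}
\item If the edge is already settled, she uses its colour. Otherwise she settles it by the first rule that applies, where `active' and `hub' refer to the beginning of the turn.
\begin{enumerate}
\item If one end is a hub and the other is not active, it becomes blue and is called \emph{skipped}.
\item If its ends have a common red neighbour, it becomes blue and is called \emph{closed}.
\item If one end is a hub, it becomes red with probability $p_0$, else blue, and is called \emph{slow}.
\item Otherwise it becomes red with probability $p_1$, else blue, and is called \emph{fast}.
\end{enumerate}
\item She records any new active vertices and hubs, and marks all unmarked vertices of degree at least $D_0$.
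\item As long as fewer than $\ell$ refinements have been made in the whole game, she looks for a set $J\subseteq[T]$ with $|J|\le n$ such that at least $\eta n$ hubs $y$ satisfy
\[
B_y(\one_J-a_{J,\cP})\le-A/20 \enspace .
\]
If there is one, she takes the first in some fixed order, \emph{refines} $\cP$ by splitting every part along $J$, and repeats this step.
\item She marks every unmarked vertex $y$ with $B_y(\one_P)\le-\theta A$ for some $P\in\cP$.
\end{enumerate}

Painter never creates a red triangle. Hubs are marked and all pairs of marked vertices are settled. So when a slow pair is settled, one end is a hub and the other is active and unmarked. We say that the pair \emph{belongs} to the latter. For $f:[T]\to\mathbb R$ we define
\begin{equation}\label{eq:B}
B_y(f):=\sum_{xy}\big(\one_{\{xy\text{ is red}\}}-p_0\big)f(i_x) \enspace ,
\end{equation}
where the sum is over the slow pairs $xy$ that belong to $y$ so far, and $i_x$ is the number of the hub $x$. Thus $B_y$ is linear, and it does not change after $y$ is marked. By Step~4, at the end of every turn each unmarked vertex $y$ satisfies
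\begin{equation}\label{eq:unmarked}
B_y(f)\ge-2^\ell\theta A=-A/20\quad\text{for all $f:[T]\to[0,1]$ constant on the parts of $\cP$.}
\end{equation}
This also holds at the start of the game, which we regard as the end of turn $0$.

\subsection{Typical properties}
Unless we specify a time, everything now refers to the end of turn $N$. We say that $y$ \emph{avoids} $J\subseteq[T]$ if at least $n/4$ slow pairs belonging to $y$ have their hub numbered in $J$, and all such pairs are blue. A red neighbour $v$ of $y$ is \emph{early} if $vy$ was settled while $y$ was unmarked or being marked. We write $e_R(X,V)$ for the number of red pairs with one end in $X$ and the other in $V$.

\begin{lemma}\label{lem:typical}
Let $\cH$ be the event that all of the following statements hold.
\begin{enumerate}
\item[(i)] For each $f\in\cG$, fewer than $z$ vertices $y$ satisfy $B_y(f)\le-A/20$.
\item[(ii)] At most $D_0$ vertices are marked.
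\item[(iii)] Every vertex has at most $\delta n$ red neighbours, of which at most $n/\log^3n$ are early.
\item[(iv)] For every vertex $v$ and every $J\subseteq[T]$, at most $2z$ red neighbours of $v$ avoid $J$.
\item[(v)] If $|X|,|V|\le n$, then $e_R(X,V)\le9Cn\log n$. If also $|V|\le n^{1/3}$, then $e_R(X,V)\le5n$.
\item[(vi)] Every set of $n$ vertices that contains at least $4n^2/C$ fast pairs contains a red pair.
\end{enumerate}
Then $\cH$ holds whp.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:tail} to Painter's coin tosses, where success means red. Note that no pair is tossed twice.

(i) Fix $f\in\cG$ and a set $Z\subseteq[M]$ of $z$ indices, which we identify with the corresponding vertices. Give weight $w=-\lambda f(i_x)$ to each slow pair $xy$ belonging to some $y\in Z$. The power series of the exponential gives $e^w-1-w\le e^\lambda f(i_x)^2$. Hence the score is at least
\[
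-\lambda\sum_{y\in Z}B_y(f)-zp_0e^\lambda\|f\|^2\ \ge\ -\lambda\sum_{y\in Z}B_y(f)-z\log n \enspace .
\]
Since $\lambda A/20=5\log n$, the probability that $B_y(f)\le-A/20$ for all $y\in Z$ is at most $n^{-4z}$. By~\eqref{eq:G} there are at most $n^{2z}e^{O(n)}$ choices of $Z$ and $f$. As $z\log n=\omega(n)$, a union bound proves~(i).

(ii) Put $\mu:=\theta/(2\tau)$ and $\gamma:=\kappa\theta^2/(8\tau)$, both of which are less than $1$. Fix $P\subseteq[T]$ and $Z\subseteq[M]$ with $|Z|=\lceil n^{2-\gamma}\rceil$. Give weight $w=-\mu\one_P(i_x)$ to each slow pair $xy$ belonging to some $y\in Z$, so that $e^w-1-w\le\mu^2$. If $B_y(\one_P)\le-\theta A$ for all $y\in Z$, then the score is at least
\[
|Z|\,(\mu\theta A-\mu^2p_0T)=2\gamma|Z|\log n \enspace .
\]
There are at most $2^T(en^{\gamma})^{|Z|}$ choices of $P$ and $Z$, so whp this happens for none of them. At most $2^{\ell+1}$ sets ever occur as parts of $\cP$, and $B_y$ is frozen when $y$ is marked. So whp Step~4 marks $O(n^{2-\gamma})$ vertices in total. Step~2 marks at most $2N/D_0=O(n\log^4n)$ vertices, and (ii) follows.

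(iii) Fix a vertex $y$. Give weight $1$ either to all tosses at $y$, or to those made while $y$ is unmarked or being marked. In each case, with probability at least $1-e^{-\sqrt n}$ the number of red outcomes is at most $(e-1)\sum_i\pi_i+\sqrt n$, where the sum is over the tosses in question. Whp this holds for all $y$, and so does~(ii).

The vertex $y$ lies in at most $M$ slow pairs. It lies in at most $\lceil D_1\rceil$ fast pairs settled in Step~1, and in at most $D_0$ settled during markings. So in the first case~\eqref{eq:budget} gives $\sum_i\pi_i\le\delta n/2$. In the second case there are at most $\lceil D_0\rceil+D_0$ tosses, so $\sum_i\pi_i=O(n/\log^4n)$. Both bounds follow.

(iv) Fix $v$ and $J$. We distinguish two kinds of red neighbours $y$ of $v$, according to whether $y$ was active when $vy$ was tossed.

List those that were not active in order of appearance. By (iii) we need only consider the first $n$ entries. Each entry is listed before any slow pair belonging to it is tossed. Fix $z$ positions in the list, and give weight $-1$ to each slow pair that belongs to one of these entries and has its hub numbered in $J$. If all $z$ entries avoid $J$, then the score is at least $z(n/4)p_0(1-1/e)\ge zA/8$. There are $e^{O(n)}$ choices of $v$, $J$ and the positions. So by~\eqref{eq:budget}, whp fewer than $z$ neighbours of this kind avoid $J$, for all $v$ and $J$.

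For the other kind, fix $Z\subseteq[M]$ with $|Z|=z$. Give weight $-1$ to each slow pair that belongs to a vertex of $Z$ and has its hub numbered in $J$. Give weight $\log(1/p_1)$ to every other toss between $v$ and a vertex that already has an index in $Z$. Suppose that all vertices of $Z$ are red neighbours of $v$ of this kind and avoid $J$. Then all tosses of weight $-1$ are blue, and there are exactly $z$ tosses of positive weight, all red. So the score is at least $z\log(1/p_1)-z+zA/8$. Since $Mp_1=O(n)$, the probability that this happens for some $v$, $J$ and $Z$ is at most
\[
2N\cdot2^T\Big(\frac{eM}{z}\Big)^z(ep_1)^ze^{-zA/8}=\exp\big(O(n)+O(z\log\log n)-zA/8\big)=o(1) \enspace .
\]

(v) Any $u$ given pairs are all red with probability at most $p_1^u$. Hence, for fixed $X$ and $V$,
\[
\PP[e_R(X,V)\ge u]\le\big(e|X||V|p_1/u\big)^u \enspace .
\]
For $u=\lceil9Cn\log n\rceil$ this is at most $n^{-9Cn}$, and there are at most $n^{6n}$ choices of $X$ and $V$. For $|V|\le n^{1/3}$ and $u=5n$ it is at most $n^{-10n/3+o(n)}$, and there are at most $n^{3n+o(n)}$ choices.

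(vi) Fix a set of $n$ vertices. The probability that at least $4n^2/C$ fast pairs are tossed inside it and all become blue is at most $(1-p_1)^{4n^2/C}\le n^{-4n}$. There are at most $n^{3n}$ such sets.
\end{proof}

We need two consequences of $\cH$. The first bounds the number of closed pairs. As in~\cite{Erdos}, we classify vertices by their red degree into the given set.

\begin{lemma}\label{lem:closed}
Suppose $\cH$ holds. If $|X|\le n$ and every vertex has at most $\Delta$ red neighbours in $X$, then $X$ contains at most $3n\Delta+o(n^2)$ closed pairs.
\end{lemma}
\begin{proof}
Let $d(v)$ be the number of red neighbours of $v$ in $X$. When a closed pair $xy$ is settled, one of its ends, say $y$, is unmarked or being marked. So $x$ and $y$ have a common red neighbour $v$ that is an early red neighbour of $y$. Choosing $y$, then $v$, then $x$, we see from (iii) that vertices with $d(v)\le\log^2n$ account for at most $n\cdot(n/\log^3n)\cdot\log^2n=o(n^2)$ closed pairs in $X$.

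Let $V_1:=\{v:d(v)>\log^2n\}$ and $V_2:=\{v:d(v)>n^{3/4}\}$. By (v), every set $V$ of at most $n$ vertices satisfies $\sum_{v\in V}d(v)\le18Cn\log n$. It follows that $|V_1|<n$ and $|V_2|\le n^{1/3}$. The second part of (v) now gives $\sum_{v\in V_2}d(v)\le5n+|V_2|^2\le6n$. So the number of remaining closed pairs is at most
\[
\sum_{v\in V_1}\frac{d(v)^2}{2}\le\frac{n^{3/4}}2\cdot18Cn\log n+\frac{\Delta}{2}\cdot6n=3n\Delta+o(n^2) \enspace . \qedhere
\]
\end{proof}

The second consequence is that the limit in Step~3 is never reached.

\begin{lemma}\label{lem:refine}
If $\cH$ holds, then Painter makes fewer than $\ell$ refinements.
\end{lemma}
\begin{proof}
Suppose that she refines along $J_1,\dots,J_\ell$, and define $g_1,\dots,g_\ell$ by~\eqref{eq:g}. We count the pairs $(y,i)$ such that $y$ is a hub and $B_y(g_i)\le-A/20$. Since $B_y$ no longer changes once $y$ is a hub, Step~3 provides at least $\ell\eta n\ge2hT$ such pairs.

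By orthogonality, the average of any $h$ of the $g_i$ has squared norm at most $n/h$, and so lies in $\cG$. Applying (i) to all these averages shows that at most $2^\ell z$ hubs lie in $h$ or more of our pairs. Hence there are at most $hT+\ell2^\ell z<2hT$ pairs, a contradiction.
\end{proof}

\subsection{Finding a witness}
\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Painter creates no red triangle. So by Lemma~\ref{lem:typical} it suffices to show that there is no blue $K_n$ after $N$ turns when $\cH$ holds. Suppose that $I$ is the vertex set of one. All pairs in $I$ are settled and blue, so by (vi),
\begin{equation}\label{eq:fast}
\text{$I$ contains fewer than $4n^2/C=n^2/(250m)$ fast pairs.}
\end{equation}
We shall contradict this. Let $J$ be the set of numbers of the hubs in $I$. Call a vertex of $I$ \emph{good} if it is a hub and avoids $J$. By~\eqref{eq:B}, every good vertex $y$ satisfies
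\begin{equation}\label{eq:good}
B_y(\one_J)\le-A/4 \enspace .
\end{equation}

We first show that at least $n/4$ vertices are good. Each vertex is the inactive end of at most $\lceil\delta n\rceil$ skipped pairs. By (iii) and Lemma~\ref{lem:closed}, the set $I$ contains at most $3\delta n^2+o(n^2)$ closed pairs. Together with~\eqref{eq:fast}, this shows that all but at most $6\delta n^2$ pairs in $I$ are slow. Every slow pair contains a hub, so at most $\sqrt{12\delta}\,n+1\le n/8$ vertices of $I$ are not hubs.

Order $I$ by time of marking, with the unmarked vertices last. Then every slow pair in $I$ belongs to its later end. If one of the last $\lceil n/2\rceil$ vertices does not avoid $J$, then more than $n/4-1$ of its pairs to earlier vertices are not slow. This applies to at most $25\delta n$ vertices. So the number of good vertices is at least $n/2-25\delta n-n/8\ge n/4$.

Next, list the hubs of $I$ by increasing number, and cut this list into consecutive non-empty blocks $W_1,\dots,W_m$ of size at most $\lceil n/m\rceil$. Let $t_j$ be the turn in which the last vertex of $W_j$ becomes a hub, and set $t_0:=0$. Let $q_j:=a_{J,\cP}$, where $\cP$ is the partition at the end of turn $t_j$. Call $y\in W_j$ \emph{regular} if
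\begin{equation}\label{eq:regular}
B_y(\one_J-q_j)>-A/20\qquad\text{and}\qquad B_y(q_j-q_{j-1})>-A/20 \enspace .
\end{equation}

We claim that most hubs of $I$ are regular. By Lemma~\ref{lem:refine}, Step~3 of turn $t_j$ ended because no suitable set remained. All vertices of $W_j$ are hubs by then, so fewer than $\eta n$ of them violate the first inequality in~\eqref{eq:regular}. For the second inequality, note that the $q_j$ are orthogonal projections of $\one_J$ onto nested subspaces. Therefore
\[
\sum_{1\le j\le m}\|q_j-q_{j-1}\|^2\le\|\one_J\|^2\le n \enspace .
\]
So $q_j-q_{j-1}\in\cG$ for all but at most $h$ values of $j$. For each such $j$, by (i) fewer than $z$ vertices violate the second inequality. In total, at most
\[
m\eta n+h\lceil n/m\rceil+mz=n/50+o(n)
\]
hubs of $I$ are not regular. Writing $X_j$ for the set of good regular vertices in $W_j$, and $X:=\bigcup_jX_j$, we obtain $|X|\ge n/5$.

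The key point is that every $y\in X_j$ is marked by the end of turn $t_{j-1}$. Indeed, \eqref{eq:good} and~\eqref{eq:regular} give
\begin{equation}\label{eq:predicted}
B_y(q_{j-1})=B_y(\one_J)-B_y(\one_J-q_j)-B_y(q_j-q_{j-1})<-3A/20 \enspace .
\end{equation}
Suppose that $y$ is marked in some turn $t>t_{j-1}$. At the end of turn $t-1$ the function $q_{j-1}$ is constant on the parts of the current partition. So at that time $B_y(q_{j-1})\ge-A/20$ by~\eqref{eq:unmarked}. Turn $t$ adds at most one term to this sum, which is at least $-1$, and afterwards the sum is frozen. Since $A\to\infty$, this contradicts~\eqref{eq:predicted}.

Consequently, all pairs inside $X_j$ are settled by the end of turn $t_{j-1}$. No vertex of $W_j$ becomes a hub before that turn, so none of these pairs is skipped or slow. Each of them is therefore closed or fast. By convexity, their total number is
\[
\sum_{1\le j\le m}\binom{|X_j|}2\ge\frac{|X|^2}{2m}-\frac{|X|}2\ge\frac{n^2}{50m}-\frac n2 \enspace .
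\]
All vertices of $X$ avoid $J$. So by (iv), Lemma~\ref{lem:closed} applies to $X$ with $\Delta=2z$, and only $o(n^2)$ of these pairs are closed. Hence $I$ contains at least $n^2/(100m)$ fast pairs. This contradicts~\eqref{eq:fast} and proves the theorem.
\end{proof}

The order in which the constants are chosen is essential. Increasing $C$ creates more hubs and more refinements. However, the number $m$ of blocks depends only on $\beta$, because the bound $\|\one_J\|^2\le n$ does not involve the number of hubs. So we can take $C$ much larger than $m$, and then the pairs inside the blocks alone pay for the union bound over all sets $I$. The price is that the number of tests grows very quickly with $\beta$, and a proof of Conjecture~\ref{conj} along these lines would need a far more economical way of recognizing the future vertices of a blue clique.

\end{document}
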